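\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Av}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\In}{\mathrm{In}}

\begin{document}

\title{Low-energy fixed points of random tight-binding models on fractal
lattices:\\ rigorous results and transitions driven by the magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous treatment of the band center of the random hopping model
on the fractals for which M\'elin, Dou\c{c}ot and Igl\'oi obtained numerical
strong disorder renormalization group results. On the Sierpinski gasket we
prove that the model flows to infinite disorder if and only if the flux per
triangle is $\phi_0/4$ modulo $\phi_0/2$. This holds for every strength of
disorder, and replaces the finite dynamical exponent previously reported at
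that flux. At all other fluxes the dynamical exponent is finite and at least
equal to the fractal dimension. On the fractals built from even polygons we
find a transition between two infinite disorder phases, with exponents
$\psi=1/2$ and $\psi=\ln2/\ln3$. We obtain the phase boundary and the
limiting distribution of the gap in both phases. For odd polygons we prove
$\psi=1/2$ away from quarter flux.
\end{abstract}

\maketitle

\section{Introduction}

Quenched randomness can change the way in which the energy gap $\Delta$ of a
quantum system closes with its linear size $L$. Two scenarios emerge from
the strong disorder renormalization group (RG) \cite{review}. At a strong
disorder fixed point $\Delta\sim L^{-z}$ with a finite $z$. At an infinite
disorder fixed point $\ln(1/\Delta)\sim L^\psi$. The standard example of the
latter is the random hopping chain, with $\psi=1/2$ \cite{dyson,fisher}. Its
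gap distribution follows from the RG \cite{fy} and has been established
rigorously by Kotowski and Vir\'ag \cite{kv}.

Much less is proved on lattices with loops. Motrunich, Damle and Huse
related the lowest levels to optimal defects in a random dimer problem
\cite{mdh}. Recently Pandey {\it et al.} gave RG arguments and numerical
evidence that, for the Majorana fermions of the planar random bond Ising
model, $\psi$ is the stiffness exponent of the low-temperature critical
point \cite{pandey}. On the Sierpinski gasket there are rigorous results for
on-site disorder \cite{swz}, and Majorana fermions with random fluxes have
been studied on the dual gasket \cite{feng}.

For random hopping on fractals, the reference results are to our knowledge
still those of M\'elin, Dou\c{c}ot and Igl\'oi (MDI) \cite{mdi}, who iterated
the RG numerically for up to seven generations. On fractals built from
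polygons they found $\psi$ close to $1/2$. On the gasket they found a strong
disorder fixed point at every flux, with $z/d_f\simeq0.5$, where $d_f$ is
the fractal dimension.

In this article we treat the true spectrum of the same tight-binding model,
without a decimation approximation. We confirm $\psi=1/2$ on the polygon
fractals at three of the four parameter sets of MDI. The rest of the picture
changes in three ways. First, the gasket at quarter flux has an infinite
disorder fixed point, however weak the initial disorder. Second, at other
fluxes $z\ge d_f$. Third, the even polygon fractals have a further phase,
with $\psi=\ln2/\ln3$, which can be switched on and off by the flux. The main
tool on the gasket is the Fisher information of the renormalized couplings,
which we show to decrease at every step of an exact RG. We do not consider
the Heisenberg models of Ref.~\cite{mdi}.

The article is organized as follows. Section~\ref{models} defines the model
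and the lattices. The exact RG is constructed in Sec.~\ref{RG}. The gasket is
treated in Sec.~\ref{gasket} and the polygon fractals in Sec.~\ref{poly}.
Section~\ref{concl} collects the results and the open cases. Three estimates
are proved in the Appendices.

\section{Models and lattices}
\label{models}

\subsection{Random tight-binding model}

The one-particle Hamiltonian has the matrix elements
$H_{kl}=t_{kl}e^{i\theta_{kl}}=\overline{H_{lk}}$ on the bonds, and no
on-site energies. The phases add up to $2\pi f$ around an elementary
plaquette, where $f=\phi/\phi_0$. By {\it quarter flux} we mean
$\cos2\pi f=0$. As in Ref.~\cite{mdi}, the $t_{kl}$ are independent with
density
\begin{equation}
{\cal P}(t)=\alpha t^{\alpha-1},\qquad 0<t\le1 .
\end{equation}
Any $\alpha>0$ is allowed, and $1/\alpha$ is the standard deviation of
$\ln t$. For $0<s<\min(1,\alpha)/2$ one has
\begin{equation}
\Av\,|t-\zeta|^{-2s}\le C(1+|\zeta|)^{-2s},\qquad \zeta\in\mathbb C .
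\label{frac}
\end{equation}
Here $\Av$ is the disorder average, and $\|\cdot\|_p$ will denote the
associated $L^p$ norm. Positive constants $c,C$ may depend on fixed
parameters, but never on the size of the lattice.

\subsection{The fractal lattices}

The {\it Sierpinski gasket} $G_1$ is a triangle. The gasket $G_{g+1}$ is made
of three copies of $G_g$, any two of which share one corner, called a
junction. Thus $G_g$ has $3^g$ bonds, $N_s=(3^g+3)/2$ sites, side
$L=2^{g-1}$ and $d_f=\ln3/\ln2$. The field is uniform, so that a hole of
side $2^k$ encloses the flux $4^kf$. A copy of $G_k$ inside $G_g$, with its
own bonds, is a {\it block} of generation $k$.

The {\it polygon fractal} $P_1$ is a ring of $n\ge3$ sites, its corners,
labeled by $\mathbb Z_n$. To build $P_{g+1}$ take $n$ copies of $P_g$, also
labeled by $\mathbb Z_n$. Join corner $i+1$ of copy $i$ to corner $i$ of copy
$i+1$ by a chain of $3^{g-1}$ bonds. Corner $i$ of $P_{g+1}$ is corner $i$ of
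copy $i$. The side of $P_g$ is $L=3^{g-1}$, and $P_g$ contains $n^j$ chains
of length $L/3^j$ for $1\le j<g$. For $n\ge4$ this construction reproduces
the numbers of sites and bonds given in Ref.~\cite{mdi}. The fluxes through
loops other than the elementary polygons may be arbitrary.

\subsection{Gap and density of states}

The gap $\Delta$ is the smallest nonzero modulus of an eigenvalue $E_i$ of
$H$. The integrated density of states at the band center is
\begin{equation}
{\cal N}(E)=N_s^{-1}\,\Av\,\#\{i:|E_i|\le E\}.
\end{equation}
A dynamical exponent $z$ corresponds to ${\cal N}(E)\sim E^{d_f/z}$. We
write $\nu_x(E)$ for the weight of $[-E,E]$ in the spectral measure at site
$x$, so that $N_s{\cal N}(E)=\sum_x\Av\,\nu_x(E)$.

All limits are for $g\to\infty$. The notation $U=O_P(a)$ means that $U/a$ is
bounded in probability. The notation $U\asymp_Pa$ means that both $U/a$ and
$a/U$ are.

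\section{Exact RG approach on the gasket}
\label{RG}

Throughout this section the flux is a quarter flux. The phase around each
face is then $\pi/2$ times its perimeter, modulo $\pi$. There is therefore a
gauge in which $H=iA$, with $A$ real and antisymmetric and
$A_{kl}=\pm t_{kl}$.

\subsection{RG rules}

Our rules are a signed and disordered form of the dimer recursion on the
gasket \cite{cc,ddn}. We write them in Ising variables, in the spirit of
Ref.~\cite{mef}.

Let $\In$ be the set of sites of a block of generation $k$ other than its
corners $1,2,3$. For a set $S$ of corners put
\begin{equation}
Z_S=\Pf A_{\In\cup S},
\end{equation}
where only the bonds of the block are used. Define $\sigma_i=(-1)^k$ if
$i\in S$, and $\sigma_i=-(-1)^k$ otherwise. The set $\In\cup S$ has an even
number of sites exactly for the four {\it states} with
$\sigma_1\sigma_2\sigma_3=1$.

Glue three blocks $a=1,2,3$, with corner $b$ of block $a$ identified with
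corner $a$ of block $b$. Primes refer to the resulting block. Expanding the
Pfaffian over dimer covers gives a signed sum of products $Z^1Z^2Z^3$, in
which each junction is covered by exactly one block. For $(a,b,c)$ in cyclic
order we may thus set $\tau_c=\sigma^a_b=-\sigma^b_a$. The constraint in
block $a$ gives $\sigma'_a=-\sigma^a_a=\tau_b\tau_c$. Each outer state
therefore arises from two configurations $\pm\tau$.

By induction every state has a dimer cover. Distinct covers give distinct
monomials, so $Z_S\ne0$ almost surely. We can then define couplings $J_i$ by
\begin{equation}
\ln|Z_S|=J_0+J_1\sigma_1+J_2\sigma_2+J_3\sigma_3 .
\end{equation}
The {\it data} $\xi$ of a block consist of $(J_1,J_2,J_3)$ and the signs of
the four $Z_S$. Introduce
\begin{gather}
K_1=J^2_3-J^3_2,\quad K_2=J^3_1-J^1_3,\quad K_3=J^1_2-J^2_1,\nonumber\\
y_0=K_1+K_2+K_3,\qquad y_a=y_0-2K_a .
\end{gather}
The sum over $\pm\tau$ produces the four numbers
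\begin{equation}
F_j=\ln|e^{y_j}\pm e^{-y_j}|,\qquad j=0,1,2,3,
\end{equation}
where each $\pm$ is fixed by the signs in the three blocks. The exact RG
transformation is
\begin{equation}
J'_a=-J^a_a+W_a,\qquad W_a=\tfrac14(F_0+F_a-F_b-F_c).
\label{rg}
\end{equation}
The new signs depend only on the old signs and on the signs of the $y_j$.

The three blocks are independent. A translation or a rotation of a block is
a gauge transformation, and only relabels its signs. A reflection conjugates
$H$ up to a gauge, and preserves the $|Z_S|$. The law of $(J_1,J_2,J_3)$ is
thus the same for all blocks of one generation, and it is invariant under
permutations.

\subsection{RG flow}

The variance of the $J_i$ can be dominated by rare events, and is not
convenient for a lower bound on the width of their distribution. We use the
Fisher information instead. Let $\rho$ be the density of $\xi$ for a block of
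generation $k$, and define
\begin{equation}
\omega_i=\frac{\partial\ln\rho}{\partial J_i},\qquad I_k=\Av\,\omega_i^2 .
\end{equation}
By rotation symmetry $I_k$ does not depend on $i$.

\begin{lemma}\label{reg}
For $k\ge2$ and each sign pattern of nonzero probability, $\rho$ exists,
$\ln\rho$ is Lipschitz, and $|\omega_i|\le12\alpha$.
\end{lemma}

{\it Proof.} Let $\lambda=e^{-2h}$ with $h>0$. Multiplying the two bonds at
corner $i$ by $\lambda$ multiplies $Z_S$ by $\lambda$ if $i\in S$. In $\xi$
this only shifts $J_i$, by $-(-1)^kh$.

For the opposite shift, multiply the bonds at each of the two neighbors of
corner $i$ by $\lambda$. This multiplies all $Z_S$ by $\lambda^2$. Then divide
the two corner bonds by $\lambda$. The net effect is a factor $\lambda^2$ on
one bond and a factor $\lambda$ on four others.

Neither map increases any hopping. They multiply probabilities by
$\lambda^{2\alpha}$ and $\lambda^{6\alpha}$ respectively. Hence a shift of
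$J_i$ by $\pm h$ multiplies the probability of any set of data by at least
$e^{-12\alpha h}$, and, by reversing the shift, by at most $e^{12\alpha h}$.
A measure with this property has a density with the stated bounds.
\hfill$\Box$

Along a line in the direction $J_i$ we have
$\sup\rho\le\frac12\int|\partial\rho/\partial J_i|\,dJ_i$. It follows that
\begin{equation}
\Pb(|J_i-U|<w)\le w\sqrt{I_k}
\label{anti}
\end{equation}
whenever $U$ is a function of the remaining data of the block and of
variables independent of the block.

\begin{lemma}\label{fisher}
For $k\ge2$, with $w=1/(16\sqrt{I_k})$,
\begin{equation}
I_{k+1}\le I_k\left[1-\left(\frac{\tanh w}{160+16/w}\right)^2\right].
\label{contr}
\end{equation}
Consequently $I_k\le Ce^{-k/26000}$ for every $\alpha>0$.
\end{lemma}

{\it Proof.} We follow the idea behind the Stam inequality \cite{stam}: the
new score $\omega'_1$ is a conditional expectation in more than one way, and
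one optimizes over the choices. Let $\varphi(\xi')$ be smooth with compact
support, and write $\partial_a=\partial/\partial J'_a$.

{\it (i) Varying $J^a_a$.} Let $b$ be a bounded function of the $K_c$ and the
old signs. By Eq.~(\ref{rg}), an integration by parts in $J^a_a$ gives
\begin{equation}
\Av[b\,\partial_a\varphi]=\Av[b\,\varphi\,\omega^a_a].
\label{ibp}
\end{equation}
Taking $b=1$ we get $\omega'_1=-\Av[\omega^1_1\,|\,\xi']$.

{\it (ii) Varying the other two blocks.} Let
$D=\partial/\partial J^3_1-\partial/\partial J^2_1$. Then $Dy_0=Dy_1=2$ and
$Dy_2=Dy_3=0$, so that
\begin{equation}
DW_1=\tfrac12(\dot F_0+\dot F_1),\quad
DW_2=DW_3=\tfrac12(\dot F_0-\dot F_1).
\end{equation}
Here $\dot F_j$ is $\tanh y_j$ or $\coth y_j$. To remove the poles put
$\kappa(y)=\min(1,\max(0,y/w))$ and
\begin{equation}
\chi=\kappa(y_0)\kappa(y_1)-\kappa(-y_0)\kappa(-y_1),\quad b_a=\chi\,DW_a .
\end{equation}
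Since $\dot F_j$ has the sign of $y_j$ and $|\dot F_j|\le1+1/|y_j|$,
\begin{equation}
0\le b_1\le1+1/w,\qquad |b_2|=|b_3|\le\tfrac12(1+1/w).
\end{equation}
The cutoff $\chi$ vanishes at $y_0=0$ and $y_1=0$. Along almost every line in
the direction $D$, these are the only points where $\xi'$ is singular or its
signs jump. Thus $\chi\varphi$ is Lipschitz along the line, and we may
integrate by parts with $D$. Using Eq.~(\ref{ibp}) for the terms
$b_a\partial_a\varphi$, we obtain $\Av[\varphi\,\Theta]=0$, where
\begin{align}
\Theta&=b_1\omega^1_1+R,\\
R&=b_2\omega^2_2+b_3\omega^3_3+D\chi+\chi(\omega^3_1-\omega^2_1).\nonumber
\end{align}
Hence $\omega'_1=-\Av[\omega^1_1-\varepsilon\Theta\,|\,\xi']$ for every real
$\varepsilon$.

Multiplied by the densities of blocks 2 and 3, $R$ is a sum of total
derivatives in the variables of those blocks. So $\Av[R\,|\,\xi^1]=0$, and
$\Av[\omega^1_1\Theta]=\Av[b_1(\omega^1_1)^2]$. Jensen's inequality with the
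best $\varepsilon$ gives
\begin{equation}
I_{k+1}\le I_k-\big(\Av[b_1(\omega^1_1)^2]\big)^2\big/\|\Theta\|_2^2 .
\label{opt}
\end{equation}

{\it (iii) The gain.} Fix $\xi^1$. Put $U=J^3_1-J^2_1$, $U'=J^3_2-J^2_3$ and
$d=J^1_2-J^1_3$. Then $y_0y_1=(U+d)^2-U'^2$. By permutation symmetry within
blocks 2 and 3, and by exchange of these blocks, $(U,U')$ has the same law as
$(U',U)$ and as $(-U,-U')$. With probability at least $1/4$ we therefore have
$|U|\ge|U'|$ and $Ud\ge0$, and then $y_0y_1\ge0$.

By Eq.~(\ref{anti}), each of the events $|y_0|<w$ and $|y_1|<w$ has
conditional probability at most $1/16$. So $b_1\ge\tanh w$ with conditional
probability at least $1/8$, whatever $\xi^1$ is. This gives
$\Av[b_1(\omega^1_1)^2]\ge\frac18I_k\tanh w$.

{\it (iv) The cost.} We have
$|D\chi|\le(2/w)(1_{|y_0|<w}+1_{|y_1|<w})$. Hence
$\|D\chi\|_2\le1/w=16\sqrt{I_k}$, and
$\|\Theta\|_2\le(20+2/w)\sqrt{I_k}$. Inserting both bounds in
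Eq.~(\ref{opt}) yields Eq.~(\ref{contr}).

The bracket in Eq.~(\ref{contr}) is less than one and decreases as $I_k$
decreases. Therefore $I_k\to0$, and the bracket tends to $1-1/25600$.
\hfill$\Box$

\section{Random tight-binding model on the gasket}
\label{gasket}

\begin{theorem}\label{tg}
Consider the gasket with any $\alpha>0$, and let $\psi_0=2\times10^{-5}$.

(a) At quarter flux,
\begin{equation}
\Pb\big(\ln(1/\Delta)\ge L^{\psi_0}\big)\to1,\quad
\ln(1/\Delta)=O_P(L^{d_f/2}).
\end{equation}
Moreover $\liminf_g{\cal N}(E)\ge c\,|\ln E|^{-d_f/\psi_0}$ for small $E$.

(b) At any other flux, let $0<s<\min(1,\alpha)/2$. There is $E_0>0$ such
that, for $g\ge5$ and $0<E\le E_0$,
\begin{equation}
c\,E^{\min(1,4\alpha)}\le{\cal N}(E)\le C\,E^{s}.
\label{holder}
\end{equation}
\end{theorem}

In case (a) the gap is smaller than every power of $L$, and the density of
states has a singularity of the Dyson type. The number $\psi_0$ is only what
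the constants of Lemma~\ref{fisher} give; what matters is that it is positive
and independent of $\alpha$.

In case (b) we have $\Pb(\Delta\le E)\le CN_sE^s$, which rules out infinite
disorder. In terms of the dynamical exponent, Eq.~(\ref{holder}) reads
\begin{equation}
\max\Big(1,\frac1{4\alpha}\Big)\le\frac z{d_f}\le
2\max\Big(1,\frac1\alpha\Big).
\label{zb}
\end{equation}
Thus the estimate $z/d_f\simeq0.5$ of Ref.~\cite{mdi} does not describe the
asymptotic spectrum at any flux.

\subsection{Quarter flux}

Broad couplings are not enough to close the gap. We also need frustration,
which occurs when two blocks both prefer to cover their common junction, or
both prefer not to.

\begin{lemma}\label{quasi}
Let $2\le k<g$ and $r=1/(24\sqrt{I_k})$. The number of eigenvalues with
$|E_i|\le15e^{-r}$ is at least the number of successes in $3^{g-k-1}$
independent trials, each of success probability at least $1/4$.
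\end{lemma}

{\it Proof.} Let $S^*$ maximize $|Z_S|$ in a block of generation $k$. Call
the block {\it sharp} if $|Z_S|\le e^{-r}|Z_{S^*}|$ for the other three
states. The logarithmic ratios of the amplitudes are the six numbers
$2(J_i\pm J_j)$, up to sign. By Eq.~(\ref{anti}) the block fails to be sharp
with probability at most $3r\sqrt{I_k}=1/8$.

In each block of generation $k+1$ consider the sub-blocks 1 and 2, with
common junction $v$. The two events $v\in S^*$ are independent and equally
likely, so their indicators agree with probability at least $1/2$. The trial
is a success if they agree and both sub-blocks are sharp. This has
probability at least $1/4$.

Consider a sharp block, with matrix $A^a$, and let $T=\In\cup S^*$. We solve
$A^au=0$ on $\In$. At a corner $x\notin S^*$ we prescribe $u_x$, and the
output is $j_x=(A^au)_x$. At a corner $x\in S^*$ we prescribe $j_x$, and the
output is $u_x$. The solution is unique because $\Pf A^a_T\ne0$.

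Prescribe $1$ at $v$ and $0$ at the other two corners. The output at $v$
vanishes by antisymmetry. By Cramer's rule for Pfaffians, the output at a
corner $x\ne v$ is $\pm Z_S/Z_{S^*}$, where $S$ differs from $S^*$ at $v$ and
$x$. Its modulus is at most $e^{-r}$.

In a successful trial we combine the solutions of the two sub-blocks. If $v$
is in neither $S^*$, they have $u_v=1$ and $j_v=0$, and we join them. If $v$
is in both, they have $u_v=0$ and $j_v=1$, and we join them with opposite
signs. In the second case each has norm at least $1/\sqrt2$ on the two
neighbors of $v$, since $t\le1$. In both cases $(Au)_v=0$.

Finally we set $u=0$ at the four other corners. As $\|A\|\le4$, the result
obeys $\|u\|\ge1$ and $\|Au\|\le2e^{-r}+8e^{-r}$.

Different trials give vectors with disjoint supports, and each site is in the
support of at most two of the vectors $Au$. On their span we therefore have
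$\|Au\|\le10\sqrt2\,e^{-r}\|u\|$. The min-max principle completes the proof.
\hfill$\Box$

By Lemma~\ref{fisher}, $r\ge c\,2^{\psi_1k}$ with
$\psi_1=2.7\times10^{-5}>\psi_0$. Almost surely $H$ has at most one zero
mode, since the $Z_S$ do not vanish. Take $k=g-\lceil\ln g\rceil$ in
Lemma~\ref{quasi}. With probability tending to one there are at least two
successes, and then $\ln(1/\Delta)\ge r-\ln15\ge L^{\psi_0}$ for large $g$.

Lemma~\ref{quasi} also gives ${\cal N}(15e^{-r})\ge c\,3^{-k}$. Choosing the
smallest $k$ with $15e^{-r}\le E$ yields the bound on ${\cal N}(E)$. The
upper bound on $\ln(1/\Delta)$ is proved in Appendix~\ref{app:up}. This
establishes Theorem~\ref{tg}(a).

\subsection{Other values of the flux}

Away from quarter flux an elementary triangle has a nonzero determinant,
proportional to $\cos2\pi f$. In Appendix~\ref{app:G} we deduce from this that
$\Av\,\nu_x(E)\le CE^s$ at every site. This is the upper bound in
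Eq.~(\ref{holder}).

The bound ${\cal N}(E)\ge cE$ is derived in Appendix~\ref{app:low}. Lastly,
all bonds at a site $x$ are smaller than $E/4$ with probability at least
$(E/4)^{4\alpha}$. In that case $\|H\delta_x\|\le E/2$, so that
$\nu_x(E)\ge3/4$. Hence ${\cal N}(E)\ge cE^{4\alpha}$, which completes the
proof of Theorem~\ref{tg}(b).

\section{Random tight-binding model on the polygon fractals}
\label{poly}

\subsection{Even polygons}

Let $n\ge4$ be even. Put $\theta=2\pi(f+n/4)$, and let
$X=\sum_{j=1}^n(-1)^j\ln t_j$ be the alternating sum around one polygon. The
phases are distinguished by the sign of
\begin{equation}
\mu(\alpha,f)=-\tfrac12\,\Av\ln(2\cosh X-2\cos\theta).
\label{mu}
\end{equation}
We also need the distribution function of $\sup_{[0,1]}|B_t|$ for a standard
Brownian motion,
\begin{equation}
\Phi(x)=\frac4\pi\sum_{m\ge0}\frac{(-1)^m}{2m+1}\,
e^{-(2m+1)^2\pi^2/(8x^2)} .
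\end{equation}

\begin{theorem}\label{te}
Let $n$ be even.

(a) If $\mu>0$, then
\begin{equation}
\ln(1/\Delta)=\mu\,L^{\ln2/\ln3}+O_P(\sqrt L).
\end{equation}

(b) If $\mu\le0$, then $\ln(1/\Delta)\asymp_P\sqrt L$.

(c) If $\mu<0$, then for every $x>0$
\begin{equation}
\Pb\Big(\frac{\alpha\ln(1/\Delta)}{\sqrt L}\le x\Big)\to
\prod_{j\ge1}\Phi(3^{j/2}x)^{n^j}.
\label{law}
\end{equation}
\end{theorem}

The logarithm of the gap is thus self-averaging in the phase with
$\psi=\ln2/\ln3$. In the other phase each chain contributes one factor $\Phi$,
which is the known law for an isolated chain \cite{kv}.

\subsubsection{Phase diagram}

The law of $\alpha X$ does not depend on $\alpha$. So $\mu$ increases strictly
and continuously with $\alpha$, from $-\infty$ to
$-\frac12\ln(2-2\cos\theta)$. If $\cos\theta\le1/2$, then $\psi=1/2$ for every
$\alpha$. If $\cos\theta>1/2$, there is a unique $\alpha_c(f)$ such that
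$\psi=\ln2/\ln3$ for $\alpha>\alpha_c$ and $\psi=1/2$ otherwise. The new phase
occupies the weak disorder side, in the window $|f+n/4|<1/6$ modulo one.

For $n=4$ the density of $\alpha X$ is $(1+|x|)e^{-|x|}/4$. Expanding the
logarithm in powers of $e^{-|X|}$ gives
\begin{equation}
\mu=-\frac3{4\alpha}+\sum_{k\ge1}\frac{\cos2\pi kf}{2k}
\left[\frac{\alpha}{\alpha+k}+\frac{\alpha^2}{(\alpha+k)^2}\right].
\end{equation}
At zero flux $\mu(1,0)=3/4-\pi^2/12\simeq-0.07$ and
$\mu(2,0)=19/8-\pi^2/6\simeq0.73$. Hence $1<\alpha_c(0)<2$. The gap spectra of
MDI were computed at $\alpha=1$, just on the $\psi=1/2$ side. Their estimates
$0.5\pm0.03$ at $f=0$ and $0.48\pm0.02$ at $f=1/4$ agree with the theorem.

\subsubsection{Directed paths}

We now prove Theorem~\ref{te}. Color the even corners of each polygon black
and the odd ones white. The chains have odd length, so this coloring extends
to the whole lattice. Let $B$ be the part of $H$ with black rows and white
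columns. Then $\Delta=1/\|B^{-1}\|$.

We use the block triangular form of $B$ \cite{dm}. A {\it cell} is an
elementary polygon, or a bond in an even position along a chain. Each site
lies in one cell. The remaining bonds are {\it connectors}, and we orient them
from black to white. All connectors of one chain point the same way.

In $P_{h+1}$, copy $i$ is attached by its corners $i\pm1$. Both chains
therefore leave it if $i$ is odd, and both enter it if $i$ is even. By
induction, the cells form a directed graph with no cycle and with at most one
path between any two cells.

Write $B=B_0+B_1$, where $B_0$ contains the cells. The series
$B^{-1}=\sum_j(-1)^jB_0^{-1}(B_1B_0^{-1})^j$ terminates. Each nonzero entry is
a single product along a path $\gamma$, with a factor $t$ for each connector
and an entry of $B_0^{-1}$ for each cell. If ${\cal S}(\gamma)$ is the
logarithm of its modulus,
\begin{equation}
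\ln(1/\Delta)=\max_\gamma{\cal S}(\gamma)+O(\ln N_s).
\label{maxS}
\end{equation}

A cell in a chain contributes $-\ln t$. The determinant of a polygon has
modulus $|M_1-e^{i\theta}M_2|$, where $M_1,M_2$ are the weights of its two
dimer covers. Each cofactor is a single monomial. A polygon crossed between
the two ends of a bond $t$ of the first cover thus contributes
\begin{equation}
-\ln t-\ln|1-e^{i\theta}M_2/M_1| .
\end{equation}
Since $\ln(M_2/M_1)$ is distributed as $X$, the second term has mean $\mu$.
The logarithm of every entry of the inverse of a polygon has finite moments of
all orders.

A {\it side} of $P_h$ is the path from a white corner to an adjacent corner.
It consists of two sides of copies of $P_{h-1}$ and one chain. It crosses
$2^{h-1}$ polygons, always between adjacent sites.

A path in $P_{h+1}$ that starts at the white corner $j$ has two options. It
may stay in copy $j$. Otherwise it runs along a side of copy $j$ and then
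along a chain, and it may continue from a corner of the next copy, which it
cannot leave. The same holds in reverse for a path that ends at a corner. A
general path in $P_{h+1}$ lies in one copy, or is a segment of one chain with
at most one such corner path at each end.

Assign {\it level} $h$ to the sides of the copies of $P_h$ and to the segments
of the chains that join these copies. Assign level 1 to the polygons in which
a path starts or ends. Iterating the description above gives three facts.

(i) Every path splits into pieces, at most $C$ of each level.

(ii) A path containing segments of two chains of level at least $h$ contains a
side of level at least $h$.

(iii) The number $\pi(\gamma)$ of polygons met by $\gamma$ is at most
$2(1+\sum_{h=1}^{g-2}2^{h-1})=2^{g-1}$. A side of $P_g$ attains this value.

\subsubsection{Scaling of the gap}

Let $R_h$ be the maximum of $|{\cal S}-\mu\pi|$ over all pieces of level $h$.
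On a side or a chain, ${\cal S}-\mu\pi$ is, up to a bounded constant, a sum of
at most $C3^h$ independent centered variables with bounded moments. The
inequalities of Rosenthal and Doob bound its $L^p$ norm by $C3^{h/2}$,
including the maximum over the segments of one chain.

There are at most $Cn^{g-h}$ sides and chains of level $h$. Choose $p\ge2$ so
large that $q=n^{1/p}/\sqrt3<1$. Then
\begin{equation}
\|R_h\|_p\le Cq^{\,g-h}\sqrt L .
\label{Rh}
\end{equation}
By (i) it follows that
\begin{equation}
\max_\gamma|{\cal S}(\gamma)-\mu\pi(\gamma)|\le C\sum_hR_h=O_P(\sqrt L).
\label{unif}
\end{equation}
Since $2^{g-1}=L^{\ln2/\ln3}$, Eqs.~(\ref{maxS}) and (\ref{unif}) with (iii)
prove (a). They also give the upper bound in (b).

In a chain of $\ell$ bonds, ${\cal S}$ is an increment of the alternating sum
of the $\ln t$. By Donsker's theorem, $\alpha/\sqrt\ell$ times its maximum
over the segments converges in law to $\max_{t'\le t\le1}(B_t-B_{t'})$. By
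L\'evy's identity this variable has the distribution function $\Phi$. It is
almost surely positive, so one chain of length $L/3$ gives the lower bound in
(b).

Now let $\mu<0$ and fix $j$. Let $M$ be the maximum of ${\cal S}$ over the
paths inside one chain of level at least $g-j$. A path containing a side of
such a level has $\pi\ge2^{g-j-1}\gg\sqrt L$. By Eq.~(\ref{unif}), all these
paths have ${\cal S}<0$ with probability tending to one. For the other paths
we use (ii), and obtain
\begin{equation}
M\le\max_\gamma{\cal S}\le\max(M,0)+C\sum_{h<g-j}R_h+C\max|\ln t| .
\end{equation}
The last term accounts for connectors at the ends of the segment, and is
$O_P(\ln N_s)$. The sum has $L^p$ norm at most $Cq^j\sqrt L$.

The chains are independent, so the distribution function of
$\alpha M/\sqrt L$ converges to the first $j$ factors in Eq.~(\ref{law}). The
infinite product converges because $1-\Phi$ has a Gaussian tail. Letting
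$j\to\infty$ proves (c). \hfill$\Box$

\subsection{Odd polygons}

\begin{theorem}\label{to}
If $n$ is odd and $\cos2\pi f\ne0$, then $\ln(1/\Delta)\asymp_P\sqrt L$ for
every $\alpha>0$.
\end{theorem}

This confirms the estimate $\psi=0.54\pm0.04$ of MDI for $n=3$, $f=0$.

{\it Proof.} Denote the sites of a chain by $v_0,\dots,v_\ell$, and its bonds
by $t_1,\dots,t_\ell$. Let $\ln\Lambda$ be the largest modulus of an
alternating sum of the $\ln t$ over a segment of any chain. The argument for
Eq.~(\ref{Rh}) gives $\ln\Lambda=O_P(\sqrt L)$.

Let $u$ be a normalized eigenvector with energy $|E|\le1$, and let
$\varepsilon$ be its largest modulus on the sites of the polygons. The
eigenvalue equation gives $t_1|u(v_1)|\le3\varepsilon$ and
\begin{equation}
t_{k+1}|u(v_{k+1})|\le t_k|u(v_{k-1})|+|E| .
\end{equation}
Iteration yields $N_s^{-1/2}\le\max|u|\le\Lambda(3\varepsilon+L|E|)$.

Fix $b>0$ and $b'>2b/s$, and put $\eta=e^{-b'\sqrt L}$. If
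$\ln\Lambda\le b\sqrt L$ and $|E|\le\eta$, then
$\varepsilon^2\ge e^{-2b\sqrt L}/(16N_s)$ for large $L$. On the other hand
$\Av\,\nu_x(\eta)\le C\eta^s$ at the sites of the polygons, by
Appendix~\ref{app:G}. By Markov's inequality, the probability that
$\ln\Lambda\le b\sqrt L$ and that some eigenvalue lies in $[-\eta,\eta]$ is at
most $CN_s^2e^{(2b-sb')\sqrt L}$, which tends to zero. As $b$ is arbitrary,
$\ln(1/\Delta)=O_P(\sqrt L)$, and zero modes are absent with probability
tending to one.

For the lower bound take a chain with $\ell=2m+1=L/3$. Put
$Q_j=\sum_{i\le j}\ln(t_{2i-1}/t_{2i})$. Define $u$ on $v_2,v_4,\dots,v_{2m}$
by $|u(v_{2j})|=e^{Q_j}$, with phases such that $Hu$ vanishes except at $v_1$
and $v_\ell$. This vector shows that $H$ has an eigenvalue with
\begin{equation}
\ln(\sqrt2/|E|)\ge\max_{1\le j\le m}Q_j-\max(Q_1,Q_m).
\end{equation}
Divided by $\sqrt L$, the right side converges in law to a strictly positive
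variable. \hfill$\Box$

\section{Conclusions}
\label{concl}

\begin{table}
\caption{Fixed points of the random tight-binding model (ID: infinite
disorder, SD: strong disorder). The drift $\mu$ is given by Eq.~(\ref{mu}).
\label{tab}}
\begin{tabular}{|c|c|c|}\hline
lattice & condition & fixed point\\ \hline
gasket & $\cos2\pi f\ne0$ & SD, $z$ as in Eq.~(\ref{zb})\\
gasket & $\cos2\pi f=0$ & ID, $0<\psi_0\le\psi\le d_f/2$\\ \hline
$n$ even & $\mu\le0$ & ID, $\psi=1/2$\\
$n$ even & $\mu>0$ & ID, $\psi=\ln2/\ln3$\\ \hline
$n$ odd & $\cos2\pi f\ne0$ & ID, $\psi=1/2$\\ \hline
\end{tabular}
\end{table}

Our results are summarized in Table~\ref{tab}. The flux does more than
modulate the amplitudes: it selects the fixed point. On the gasket, quarter
flux turns the model into a Majorana hopping problem, whose couplings broaden
without limit. On the even polygon fractals, interference around the smallest
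loops produces a drift. When the drift is positive it accumulates along a
Cantor set of polygons, and overtakes the fluctuations of the chains.

Some questions remain open. On the gasket we have bounded the upper and lower
exponents, but we have not shown that $\psi$ and $z$ exist as limits. Our
bounds on $\psi$ are far apart, and do not decide whether it differs from
$1/2$. Odd polygons at quarter flux are not covered by our proofs.

\appendix

\section{Upper bound at quarter flux}
\label{app:up}

{\it Moments of the couplings.} Each $Z_S$ is an affine function of each
hopping. By Eq.~(\ref{frac}), $\ln|t-\zeta|-\ln(1+|\zeta|)$ has moments
bounded uniformly in $\zeta$. Resampling one hopping therefore changes
$\ln|Z_S|$ by an amount with bounded $L^4$ norm. Burkholder's martingale
inequality gives $\|J_i-\bar J_k\|_4\le C3^{k/2}$ in generation $k$. Here
$\bar J_k=\Av J_i$ does not depend on $i$.

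The $y_j$ are centered, so $\|y_j\|_4\le C3^{k/2}$. For $k\ge2$ they have a
density bounded by $6\alpha$, by Lemma~\ref{reg} and Eq.~(\ref{anti}). Hence
$F_j-|y_j|$ has bounded moments. Equation~(\ref{rg}) now gives
$|\bar J_{k+1}|\le|\bar J_k|+C3^{k/2}$, and we conclude that
\begin{equation}
\|J_i\|_4+\|F_j\|_4\le C3^{k/2}.
\label{mom}
\end{equation}

{\it Monomers.} For a block let $Z_{\max}=\max_S|Z_S|$. For $j=1,2$, let
$m_jZ_{\max}$ be the largest modulus of a Pfaffian on a set $\In\cup S$ from
which at most $j$ sites of $\In$ have been removed. Put
$m=\max(m_2,m_1^2)\ge1$.

After gluing, each such Pfaffian is a sum of at most eight products of three
Pfaffians of the sub-blocks. These have at most $j$ interior sites removed in
total. Therefore
\begin{equation}
m'\le Q^2\max_am^a,\qquad
Q=8\,Z^1_{\max}Z^2_{\max}Z^3_{\max}/Z'_{\max}\ge1 .
\end{equation}
We bound $Z'_{\max}$ from below by the state $\sigma'=(1,1,1)$. This gives
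$\ln Q\le\ln8+2\sum_{a,i}|J^a_i|+|F_0|$.

There are fewer than $3^{g-k}$ gluings of blocks of generation $k$. By
Eq.~(\ref{mom}), the maximum of $\ln Q$ over them has $L^4$ norm at most
$C3^{(g-k)/4}3^{k/2}$. In generation 2, $\ln m$ has a finite $L^4$ norm.
Summing over $k$, we find $\|\ln m\|_4\le C3^{g/2}$ for the whole gasket.

{\it The gap.} Let $T$ be the set of all sites if $N_s$ is even, and this set
minus one corner if $N_s$ is odd. The entries of $A_T^{-1}$ are ratios of
Pfaffians. The numerators are at most $mZ_{\max}$, and the denominator is at
least $Z_{\max}e^{-2\sum_i|J_i|}$. Hence
\begin{equation}
\ln\|A_T^{-1}\|\le\ln N_s+\ln m+2\sum_i|J_i|=O_P(3^{g/2}).
\end{equation}
If $N_s$ is even, $\Delta=1/\|A_T^{-1}\|$. If $N_s$ is odd, interlacing shows
that only the zero mode has a smaller modulus than $1/\|A_T^{-1}\|$. In both
cases $\ln(1/\Delta)=O_P(3^{g/2})=O_P(L^{d_f/2})$.

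\section{Green's functions method}
\label{app:G}

Here $\cos2\pi f\ne0$. We adapt the fractional moment method \cite{am} to a
model without on-site disorder.

Let ${\cal Y}$ be a set of sites of fixed size. Call a bond {\it local} if it
has an end in ${\cal Y}$, and let ${\cal V}$ be the set of outside neighbors
of ${\cal Y}$. We assume that $|{\cal V}|\le3$. We also assume that, for every
$S\subset{\cal V}$, the sites of ${\cal Y}\cup S$ can be covered by disjoint
local dimers and odd elementary plaquettes.

On the gasket, take for ${\cal Y}$ the inner triangle of a block of generation
2, so that ${\cal V}$ is the set of its corners. For $|S|=0,1,2,3$ the covers
are, respectively, the inner triangle, two dimers, a corner triangle with one
dimer, and three dimers. Every site lies in such a set
${\cal Y}\cup{\cal V}$.

For odd $n$, take for ${\cal Y}$ a copy of $P_2$. It has at most three
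external bonds, attached to different polygons. Pair each site of $S$ with its
neighbor in ${\cal Y}$, and cover the other $n-1$ sites of that polygon by
dimers. Use the remaining polygons as plaquettes.

Let $G=(H-i\eta)^{-1}$ with $0<\eta\le1$. On ${\cal Y}\cup{\cal V}$ it equals
$(h-i\eta1_{\cal Y}-\Sigma)^{-1}$, where $h$ contains the local bonds. The
self-energy $\Sigma$ acts on ${\cal V}$, does not depend on the local bonds,
and has $\operatorname{Im}\Sigma\ge0$. We condition on it.

Let $M\ge1$ be the largest modulus of a principal minor of $\Sigma$, the empty
one included. By the Cauchy--Binet formula, the squared moduli of all the
minors add up to
\begin{equation}
\det(1+\Sigma^\dagger\Sigma)\le|\det(\Sigma+i)|^2\le(8M)^2 .
\end{equation}
The first inequality follows from
$(\Sigma+i)^\dagger(\Sigma+i)=1+\Sigma^\dagger\Sigma+2\operatorname{Im}\Sigma$.
By Cramer's rule, $|G_{xx}|\le CM/|p|$ for $x\in{\cal Y}\cup{\cal V}$, where
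$p=\det(h-i\eta1_{\cal Y}-\Sigma)$.

The determinant $p$ is a polynomial of degree at most two in each local
hopping. Given $S$, consider the monomial with a factor $t^2$ for each dimer
of the cover and a factor $t$ for each bond of its plaquettes. It uses entries
of $h$ in all rows and columns of ${\cal Y}\cup S$, and in no others. Its
coefficient is therefore
\begin{equation}
\pm(2\cos2\pi f)^{q}\det\Sigma_{{\cal V}\setminus S},
\end{equation}
where $q$ is the number of plaquettes. So the largest modulus $\|p\|$ of a
coefficient of $p$ is at least $cM$.

For a polynomial of degree at most two in one variable, factorization,
Eq.~(\ref{frac}) and the Cauchy--Schwarz inequality give
$\Av|p|^{-s}\le C\|p\|^{-s}$. Applying this to one variable at a time extends
it to any fixed number of variables. Hence $\Av|G_{xx}|^s\le C$. Finally
$|G_{xx}|\le1/\eta$ implies
\begin{equation}
\nu_x(\eta)\le2\eta\operatorname{Im}G_{xx}\le2\eta^s|G_{xx}|^s,
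\end{equation}
so that $\Av\,\nu_x(\eta)\le C\eta^s$.

\section{Lower bound on the density of states}
\label{app:low}

We show that ${\cal N}(E)\ge cE$ on the gasket when $\cos2\pi f\ne0$. This is
an analog for bond disorder of Wegner's lower bound \cite{wegner}.

Take a block of generation 5. Its 120 interior sites have a dimer cover, by
Sec.~\ref{RG}. In this cover each sub-block of generation 2 covers an odd
number of its corners. In each of the nine sub-blocks of generation 3,
reassign one junction to the other adjacent sub-block of generation 2. The
covers of Appendix~\ref{app:G} then give a second cover of the interior, with
exactly 18 triangles.

Let $t^0$ and $t^1$ be the hopping configurations of the block that equal
$1/2$ on the first and on the second cover, respectively, and $\delta$ on all
other bonds. At $\delta=0$ the interior has no zero eigenvalue in either
configuration. An elementary triangle has zero trace and a determinant with
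the sign of $\cos2\pi f$. So either all the triangles have one negative
eigenvalue, or all have two. The numbers of negative eigenvalues of the
interior in the two configurations thus differ by 9.

Fix small $\delta,E_0>0$. The same difference then holds for the numbers of
eigenvalues below any $E'\in[-E_0,E_0]$, and for the configurations $t^0+u$
and $t^1+u$ with $\max|u|\le\delta/2$. Removing the three corners decouples
the interior from the rest of the gasket. By interlacing, the corresponding
counts for the full $H$ differ by at least 6, with a fixed sign, whatever the
other hoppings are.

For $E\le E_0$ define ${\cal U}=\sum_i\max(-E,\min(E,E_i))$. Up to a constant,
$-{\cal U}$ is the integral of the count over $E'\in[-E,E]$. It therefore
changes by at least $12E$ along the segment
$t^\lambda+u=(1-\lambda)t^0+\lambda t^1+u$, $0\le\lambda\le1$. The
Hellmann--Feynman formula gives
$|d{\cal U}/d\lambda|\le4\sum_x\nu_x(E)$ almost everywhere, with $x$ running
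over the block. Hence
\begin{equation}
\int_0^1d\lambda\,\sum_x\nu_x(E)\ge3E .
\end{equation}
We integrate this over $u$. The joint density of the hoppings is bounded below
on the compact set swept out, so $\sum_x\Av\,\nu_x(E)\ge cE$. There are
$3^{g-5}$ blocks, and each site belongs to at most two of them. This gives
${\cal N}(E)\ge cE$.

\begin{thebibliography}{99}
\bibitem{review} F. Igl\'oi and C. Monthus, Phys. Rep. {\bf 412}, 277 (2005).
\bibitem{dyson} F. J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).
\bibitem{fisher} D. S. Fisher, Phys. Rev. B {\bf 50}, 3799 (1994).
\bibitem{fy} D. S. Fisher and A. P. Young, Phys. Rev. B {\bf 58}, 9131 (1998).
\bibitem{kv} M. Kotowski and B. Vir\'ag, arXiv:1602.06626.
\bibitem{mdh} O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. B {\bf 65},
064206 (2002).
\bibitem{pandey} A. Pandey, A. Mahadevan, A. A. Middleton and D. S. Fisher,
arXiv:2603.02308.
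\bibitem{swz} L. Shou, W. Wang and S. Zhang, arXiv:2412.13583 and
arXiv:2604.01584.
\bibitem{feng} S. Feng, J. Knolle and W. M. H. Natori, arXiv:2611.41166.
\bibitem{mdi} R. M\'elin, B. Dou\c{c}ot and F. Igl\'oi,
arXiv:cond-mat/0503269.
\bibitem{cc} S.-C. Chang and L.-C. Chen, arXiv:0711.0573.
\bibitem{ddn} D. D'Angeli, A. Donno and T. Nagnibeda, arXiv:1109.1190.
\bibitem{mef} M. E. Fisher, J. Math. Phys. {\bf 7}, 1776 (1966).
\bibitem{stam} A. J. Stam, Inform. Control {\bf 2}, 101 (1959);
N. M. Blachman, IEEE Trans. Inf. Theory {\bf 11}, 267 (1965).
\bibitem{dm} A. L. Dulmage and N. S. Mendelsohn, Canad. J. Math. {\bf 10},
517 (1958).
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157},
245 (1993).
\bibitem{wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\end{thebibliography}

\end{document}
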